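\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pn}{p_{\rm nor}}

\title[Intertwining in relatively biexact algebras]{Proper proximality and intertwining in relatively biexact von Neumann algebras}
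\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding and Kunnawalkam Elayavalli, and later Toyosawa and Yang, showed that a von Neumann algebra which is properly proximal relative to finitely many mixing subalgebras splits into a properly proximal part and parts that are amenable relative to those subalgebras. We prove that the latter parts intertwine into the subalgebras in the sense of Popa. The proof convolves central states on the bidual of $\B(L^2M)$, and also gives a theorem with no mixing assumption. As a consequence, if $\Gamma$ is biexact relative to a possibly infinite family of subgroups $\{\Lambda_i\}$ of finite height, then every subalgebra of $L\Gamma$ is a direct sum of an amenable algebra, a properly proximal algebra, and algebras that intertwine into the $L\Lambda_i$. Using graphical small cancellation, we show that upgrading fails for general infinite families of mixing subalgebras, even with relative amenability as the conclusion.
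\end{abstract}

\maketitle

\section{Introduction}

Ding, Kunnawalkam Elayavalli and Peterson \cite{DKEP23} attached to each tracial von Neumann algebra $(M,\tau)$ a small at infinity compactification
\[
\bS(M)=\{T\in\B(L^2M)\mid [T,JxJ]\in\K^{\infty,1}(M)\text{ for all }x\in M\}.
\]
Here $\K^{\infty,1}(M)$ consists of the limits of compact operators in the norm of maps from $M$ to $L^1M$. The algebra $M$ is \emph{properly proximal} if no $M$-central state on $\bS(M)$ is normal on $M$. For group algebras this is the property introduced in \cite{BIP21}.

Geometric hypotheses often give only a relative form of this property, in which the compact operators are replaced by a larger hereditary subalgebra $\X\subset\B(L^2M)$, called a boundary piece. Typically $\X$ is generated by the Jones projections of some subalgebras $M_i\subset M$. For instance, if $M$ is biexact relative to the $M_i$ in the sense of \cite{DP23}, then all its subalgebras without amenable summand are properly proximal relative to $\X$. To pass to proper proximality itself, one must deal with the central states that live on $\X$.

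Ding and Kunnawalkam Elayavalli did this for finitely many mixing subalgebras with commuting Jones projections and bounded Pimsner--Popa bases \cite[Theorem 1.1]{DKE22}. They showed that a subalgebra $A$ which is properly proximal relative to $\X$ splits into a properly proximal summand and pieces that are amenable relative to the $M_i$. They deduced the same splitting for all subalgebras of $L\Gamma$, when $\Gamma$ is biexact relative to finitely many almost malnormal subgroups \cite[Theorem 1.2]{DKE22}. Toyosawa and Yang removed the two technical hypotheses and treated relatively biexact von Neumann algebras \cite[Theorems 1.4 and 5.14]{TY25}.

All these results conclude with relative amenability. In free products one can continue to intertwining by a result of Ioana \cite[Corollary 2.12]{Ioa15}, but for general mixing inclusions this step is false. Example \ref{ex:gauss} gives a mixing inclusion $N\subset M$ and a subalgebra which is neither amenable nor properly proximal, is amenable relative to $N$, and does not intertwine into $N$. Our upgrading theorem yields intertwining directly. It also allows infinite \emph{mixing families} (Definition \ref{def:mixing}), such as the free factors of an infinite free product. All tracial von Neumann algebras in this paper have separable predual.

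\begin{thm}\label{thm:upgrade}
Let $\{M_i\}_{i\in I}$ be a finite family of mixing subalgebras of a tracial von Neumann algebra $M$, or more generally a union of finitely many mixing families, and let $\X$ be the associated boundary piece. Suppose that $A\subset pMp$ is properly proximal relative to $\X$ inside $M$. Then there are projections $f_0\in\cZ(A)$ and $f_i\in\cZ(A'\cap pMp)$, $i\in I$, with $f_0+\sum_if_i=p$, such that $Af_0$ is properly proximal and
\[
Af_i\prec^s_M M_i\qquad\text{for every }i\in I.
\]
If $M_i$ is a factor, then $u_iAf_iu_i^*\subset M_i$ for some unitary $u_i\in M$.
\end{thm}

Strong intertwining $\prec^s_M$ implies relative amenability, so this contains \cite[Theorem 1.1]{DKE22}. For groups, the method goes beyond almost malnormality. A family $\{\Lambda_i\}_{i\in I}$ of subgroups of $\Gamma$ has \emph{height at most $h$} if any $h+1$ distinct points of $\bigsqcup_i\Gamma/\Lambda_i$ have finite common stabilizer. A family of $n$ almost malnormal subgroups has height at most $n$. Our main structure theorem is the following.

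\begin{thm}\label{thm:biexact}
Assume one of the following.
\begin{enumerate}
\item[(a)] $M$ is biexact relative to a family $\{M_i\}_{i\in I}$ as in Theorem \ref{thm:upgrade}.
\item[(b)] $M=L\Gamma$ and $M_i=L\Lambda_i$, where the countable group $\Gamma$ is biexact relative to a family $\{\Lambda_i\}_{i\in I}$ of finite height.
\end{enumerate}
Then for every von Neumann subalgebra $A\subset pMp$ there are projections $f_{\rm am},f_0\in\cZ(A)$ and $f_i\in\cZ(A'\cap pMp)$ with $f_{\rm am}+f_0+\sum_if_i=p$, such that $Af_{\rm am}$ is amenable, $Af_0$ is properly proximal, and $Af_i\prec^s_M M_i$ for every $i\in I$. In case {\rm (a)}, $Af_i$ can be unitarily conjugated into $M_i$ whenever $M_i$ is a factor.
\end{thm}

Case (b) covers amalgams $\Gamma_1*_\Sigma\Gamma_2$ of exact groups in which $\Sigma$ is amenable and has finite height in the amalgam \cite[Proposition 15.3.12]{BO08}. By the recent work of Chifan, Toyosawa and Yang \cite{CTY26}, both cases cover finitely generated groups that are hyperbolic relative to finitely many exact subgroups. Case (b) comes from a statement that makes no assumption on the subgroups.

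\begin{thm}\label{thm:groups}
Let $\{\Lambda_i\}_{i\in I}$ be any family of subgroups of a countable group $\Gamma$, and put $M=L\Gamma$. Let $\X_k$ be the boundary piece associated with the common stabilizers of $k$ distinct points of $\bigsqcup_i\Gamma/\Lambda_i$. Suppose that $A\subset pMp$ is properly proximal relative to $\X_1$ inside $M$, and that $A\not\prec_M L\Lambda_i$ for all $i$. Then $A$ is properly proximal relative to the induced boundary piece $\X_k^A$ for every $k\geq1$. If the family has finite height, then $A$ is properly proximal.
\end{thm}

Theorem \ref{thm:general} is a version for arbitrary subalgebras of an arbitrary $M$.

The idea of the proof is to move a central state off $\X$. Think of a group with one malnormal subgroup $\Lambda$, and of an invariant mean $m$ at infinity. Sample $x$ and $y$ independently from $m$, and suppose they lie far out in $s\Lambda t$ and $s'\Lambda t'$. Then $xy$ stays near $\Lambda$ only if $ts'\in\Lambda$. For fixed $x$ this event has probability zero, unless there is intertwining. So $m*m$ is an invariant mean supported away from $\Lambda$, which relative proper proximality forbids. We carry this out on the Connes fusion of the bidual of $\B(L^2M)$ with itself. The convolution is modelled on the Arens product of means and on the convolution of hyperstates of Das and Peterson \cite{DaPe22}. We also use the observation of \cite{DKE22,TY25} that a mixing subalgebra gives a copy of its Jones projection at infinity.

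Here are three applications. The first needs no assumption about co-amenability of the subalgebras.

\begin{cor}\label{cor:factor}
A ${\rm II}_1$ factor is properly proximal if and only if it is properly proximal relative to finitely many proper diffuse mixing subalgebras. A nonamenable group that is biexact relative to a finite height family of infinite index subgroups is properly proximal.
\end{cor}

The next two are forms of the absorption and Kurosh type theorems of \cite{DKE22,TY25} that require no free product structure.

\begin{cor}\label{cor:absorb}
Let $M$ be biexact relative to a mixing family $\{M_i\}_{i\in I}$. If $A\subset M$ has no amenable and no properly proximal direct summand, and $A\cap M_j$ is diffuse for some $j$, then $A\subset M_j$.
\end{cor}

\begin{cor}\label{cor:kurosh}
Let $M$ be biexact relative to each of two mixing families $\{M_i\}_{i\in I}$ and $\{N_j\}_{j\in J}$, all of whose members are factors that are neither amenable nor properly proximal. Then there is a bijection $\sigma:I\to J$ such that $M_i$ is unitarily conjugate to $N_{\sigma(i)}$ for every $i$.
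\end{cor}

Kunnawalkam Elayavalli and Yang \cite{KEY26} upgrade relative \emph{biexactness} along arbitrary families of mixing biexact subalgebras with commuting boundary pieces. It is therefore natural to expect Theorem \ref{thm:upgrade} for every family of mixing subalgebras. This is false, even with the weaker conclusion of \cite{DKE22}.

\begin{thm}\label{thm:counter}
There is a countable i.c.c.\ group $\Gamma$, which is the union of an increasing sequence of proper almost malnormal subgroups $\Lambda_k$, such that $L\Gamma$ is properly proximal relative to the boundary piece associated with $\{L\Lambda_k\}_{k\geq1}$, but is neither properly proximal nor amenable relative to any $L\Lambda_k$.
\end{thm}

We do not claim that this group is exact, and we leave the following open.

\begin{problem}
Does Theorem \ref{thm:biexact}(b) hold for every infinite family of almost malnormal subgroups?
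\end{problem}

\section{Preliminaries}

Throughout, $(M,\tau)$ is tracial, subalgebras of $M$ are unital, and $A\subset pMp$ has unit $p\neq0$. We put $\tau_p(x)=\tau(px)/\tau(p)$, and write $y^\circ=Jy^*J$ for right multiplication by $y\in M$.

\subsection{The basic construction and fusion}\label{sec:fusion}

For $N\subset M$ we write $E_N$ for the trace preserving expectation and $e_N$ for the Jones projection. The basic construction $\langle M,e_N\rangle$ carries the trace $\Tr(xe_Ny)=\tau(xy)$. For a family $\{M_i\}$ we abbreviate $E_{M_i},e_{M_i}$ to $E_i,e_i$.

Let $\cH$ be an $M$-$M$ bimodule. We call $\xi\in\cH$ \emph{bounded} if $L_\xi:\hat y\mapsto\xi y$ extends to a bounded operator $L^2M\to\cH$. Bounded vectors are dense in every right submodule, and $L_\eta^*L_\xi\in M$. A bounded vector defines an operator $W_\xi:\cH\to\cH\otimes_M\cH$, $\zeta\mapsto\xi\otimes\zeta$, and
\[
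W_\eta^*W_\xi=L_\eta^*L_\xi,\qquad W_{\xi x}=W_\xi x\quad(x\in M).
\]
If $S\in\B(\cH)$ commutes with the right action, then $(S\otimes1)W_\xi=W_{S\xi}$. If $S$ commutes with the left action, then $(1\otimes S)W_\xi=W_\xi S$. If $\xi$ ranges over a set of bounded vectors that is total in a right submodule $\cH_1$, and $\zeta$ ranges over a left submodule $\cH_2$, then the vectors $\xi\otimes\zeta$ are total in $\cH_1\otimes_M\cH_2$. Indeed, $\xi\mapsto\xi\otimes\zeta$ is continuous for a dense set of $\zeta$.

\subsection{Popa's intertwining-by-bimodules}

\begin{thm}[\cite{Pop06}]\label{thm:popa}
For $A\subset pMp$ and $N\subset M$ the following are equivalent.
\begin{enumerate}
\item There are a projection $q\in\M_n(N)$, a normal unital $*$-homomorphism $\psi:A\to q\M_n(N)q$ and a nonzero partial isometry $v\in p\M_{1,n}(M)q$ with $av=v\psi(a)$ for all $a\in A$.
\item $A'\cap p\langle M,e_N\rangle p$ contains a nonzero projection of finite trace.
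\item No sequence $w_n\in\cU(A)$ satisfies $\|E_N(xw_ny)\|_2\to0$ for all $x,y\in M$.
\end{enumerate}
\end{thm}

These conditions are denoted $A\prec_MN$. We write $A\prec^s_MN$ if $Ap'\prec_MN$ for all nonzero projections $p'\in A'\cap pMp$. There is always a projection $z\in\cZ(A'\cap pMp)$ with $Az\prec^s_MN$ and $A(p-z)\not\prec_MN$; see \cite[Proposition 2.6]{Vae13} and \cite[Lemma 2.4]{DHI19}.

\subsection{Relative amenability}

Following \cite{OP10}, $A$ is \emph{amenable relative to $N$ inside $M$} if $p\langle M,e_N\rangle p$ has an $A$-central state extending the normalized trace of $pMp$. This holds whenever $A\prec^s_MN$ \cite[Lemma 2.6]{DHI19}.

\subsection{Mixing subalgebras and mixing families}

\begin{defn}\label{def:mixing}
A family $\{M_i\}_{i\in I}$ of subalgebras of $M$ is a \emph{mixing family} if, for every bounded weakly null sequence $b_n\in M_j$, we have $\|E_i(xb_ny)\|_2\to0$ in each of the following cases: $i\neq j$ and $x,y\in M$; or $i=j$ and $x,y\in M\ominus M_i$. A subalgebra is \emph{mixing} if it forms a mixing family by itself.
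\end{defn}

For a diffuse subalgebra it suffices to test this on unitaries \cite[Theorem 5.9]{DKEP23}, so this is the usual notion. The next two lemmas are standard consequences of Popa's techniques; compare \cite[Section 3]{Pop06} and \cite[Theorem 5.1]{IPP08}.

\begin{lem}\label{lem:control}
Let $\{M_i\}$ be a mixing family and $Q\subset M_j$ a diffuse subalgebra. If $f\in Q'\cap\langle M,e_i\rangle$ is a nonzero projection of finite trace, then $i=j$ and $f\leq e_i$.
\end{lem}

\begin{proof}
Take a weakly null sequence $w_n\in\cU(Q)$. In $L^2\langle M,e_i\rangle$ we have
\[
\langle w_nxe_iyw_n^*,x'e_iy'\rangle=\tau\big(E_i(x'^*w_nx)E_i(yw_n^*y'^*)\big).
\]
If $i\neq j$ this tends to $0$, so there is no nonzero $Q$-central vector. If $i=j$ it tends to $0$ for $x,x'\in M\ominus M_i$, so the $Q$-central vector $(1-e_i)f$ vanishes.
\end{proof}

\begin{lem}\label{lem:conj}
Let $N\subset M$ be a mixing subalgebra which is a factor, and let $A\subset pMp$ be diffuse with $A\prec^s_MN$. Then $uAu^*\subset N$ for some $u\in\cU(M)$.
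\end{lem}

\begin{proof}
First, if $Q\subset q\M_n(N)q$ is diffuse, then $Q'\cap q\M_n(M)q\subset\M_n(N)$. Indeed, let $E$ be the expectation onto $\M_n(N)$, and let $x$ belong to this relative commutant with $E(x)=0$. For a weakly null sequence $w_k\in\cU(Q)$ we get $\|E(x^*x)\|_2=\|E(x^*w_kx)\|_2\to0$, so $x=0$.

Thus the partial isometry in Theorem \ref{thm:popa}(1) satisfies $v^*v\in\M_n(N)$ and $v^*Av\subset\M_n(N)$, while $vv^*\in A'\cap pMp$. By maximality there are such partial isometries $v_k\in\M_{1,n_k}(M)$ with $\sum_kv_kv_k^*=p$. Since $N$ is a ${\rm II}_1$ factor and $\sum_k\tau(v_kv_k^*)\leq1$, we can choose $t_k\in\M_{n_k,1}(N)$ with $t_kt_k^*=v_k^*v_k$ and with the $t_k^*t_k$ pairwise orthogonal. Then $t=\sum_kv_kt_k$ satisfies $tt^*=p$ and $t^*At\subset N$. Extend $t^*$ to a unitary.
\end{proof}

\begin{examp}\label{ex:gauss}
The group $G=\mathbb F_2\times\Z$ has a mixing orthogonal representation with almost invariant vectors. Let $\pi$ be its infinite multiple. Choose $\xi_k$ in the $k$-th summand with $\|\xi_k\|=k$, so nearly invariant that $b(g)=\sum_k(\xi_k-\pi(g)\xi_k)$ converges for all $g$. Then $\|b(g)\|\to\infty$ as $g\to\infty$.

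Let $M$ be the Gaussian crossed product of $\pi$. It is generated by $N=LG$ and commuting unitaries $\omega(\xi)$ with $\tau(\omega(\xi))=e^{-\|\xi\|^2}$, and $N\subset M$ is mixing. The algebra $A=\{\omega(b(g))u_g\mid g\in G\}''\cong LG$ is neither amenable nor properly proximal. With $w_n=\omega(\xi_1+\dots+\xi_n)$ we have $\|w_nu_gw_n^*-\omega(b(g))u_g\|_2\to0$. So any cluster point of the states $\Tr(\,\cdot\,w_ne_Nw_n^*)$ is $A$-central, and $A$ is amenable relative to $N$. However,
\[
\|E_N(\omega(\xi)\,\omega(b(g))u_g\,\omega(\eta))\|_2=e^{-\|\xi+b(g)+\pi(g)\eta\|^2}\longrightarrow0\qquad(g\to\infty),
\]
so $A\not\prec_MN$.
\end{examp}

\section{Proper proximality and boundary pieces}

\subsection{Boundary pieces from von Neumann subalgebras}

By a \emph{boundary piece} we mean a hereditary C$^*$-subalgebra $\Y\subset\B(L^2M)$ that contains $\K(L^2M)$ and is stable under multiplication by $M$ and $JMJ$. It has the form $L\cap L^*$ for a unique closed left ideal $L$. The boundary piece $\X_\cN$ associated with a family $\cN=\{M_i\}_{i\in I}$ is the smallest one containing all $e_i$. If $I\neq\emptyset$, its left ideal is generated by the operators $e_ixy^\circ$ with $x,y\in M$.

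Let $\K_\Y^{\infty,1}(M)$ be the closure of $\Y$ in $\B(L^2M)$ for the norm $\|T\|_{\infty,1}=\sup_{x,y\in(M)_1}|\langle T\hat x,\hat y\rangle|$, and put
\[
\bS_\Y(M)=\{T\in\B(L^2M)\mid[T,y^\circ]\in\K_\Y^{\infty,1}(M)\text{ for all }y\in M\}.
\]
A subalgebra $A\subset pMp$ is \emph{properly proximal relative to $\Y$ inside $M$} if $\bS_\Y(M)$ has no $A$-central state $\varphi$ with $\varphi(p)=1$ and $\varphi_{|M}$ normal. When $A=M$ we omit ``inside $M$''. This property passes from $A$ to $Ap'$ for every nonzero projection $p'\in A'\cap pMp$. It implies that $A$ has no amenable summand, since such a summand gives a central state on all of $\B(L^2M)$ that is normal on $M$.

\begin{defn}\label{def:Ymixing}
A family $\{M_i\}_{i\in I}$ is \emph{$\Y$-mixing} if $\K_\Y^{\infty,1}(M)$ contains the operators
\[
D_{ij}(x,y)=e_ixy^\circ e_j-\delta_{ij}E_i(x)E_i(y)^\circ e_i,\qquad i,j\in I,\ x,y\in M.
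\]
\end{defn}

A mixing family is $\K(L^2M)$-mixing. Indeed, $D_{ii}(x,y)=e_ix_0y_0^\circ e_i$ with $x_0=x-E_i(x)$ and $y_0=y-E_i(y)$. So Definition \ref{def:mixing} makes each $D_{ij}(x,y)$ compact as a map from the normed space $M$ to $L^2M$, and hence a $\|\cdot\|_{\infty,1}$-limit of finite rank operators. For any family, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L2}
\|D_{ij}(x,y)\|_{\infty,1}\leq2\|x\|_2\|y\|_2 .
\end{equation}

\subsection{Bidual formulation of proper proximality}

We use the normal bidual of \cite{DKEP23}. Let $\pn\in\B(L^2M)^{**}$ be the product of the central projections of $M^{**}$ and $(JMJ)^{**}$ that support the normal functionals. Put
\[
\cB=\cB_M=\pn\B(L^2M)^{**}\pn,\qquad\iota(T)=\pn T\pn\quad(T\in\B(L^2M)).
\]
The projection $\pn$ commutes with $M$ and $JMJ$, and $\iota$ restricts to faithful normal representations of both. We omit $\iota$ on these algebras.

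For a boundary piece $\Y$, the unit of $\Y^{**}$ commutes with $M$ and $JMJ$, and hence with $\pn$. Its product with $\pn$ is a projection $q_\Y\in\cB$ commuting with $M$ and $JMJ$. It is the strong limit of $\iota(d_\lambda)$ for an approximate unit $(d_\lambda)$ of $\Y$. The following facts are known from \cite{DKEP23,DKE22}; we include the short proofs.

\begin{lem}\label{lem:bidual}
\leavevmode
\begin{enumerate}
\item Let $\theta:\B(L^2M)\to\cC$ be a u.c.p.\ map into a von Neumann algebra, normal on $M$ and on $JMJ$. Then $\theta=\tilde\theta\circ\iota$ for a normal u.c.p.\ map $\tilde\theta:\cB\to\cC$. If a vector $\zeta$ satisfies $\theta(T^*T)\zeta=0$ for all $T$ in a set generating the left ideal of $\Y$, then $\tilde\theta(q_\Y)\zeta=0$.
\item Every Jones projection $e_N$ commutes with $\pn$, and so lies in the multiplicative domain of $\iota$.
\item If $T\in\K_\Y^{\infty,1}(M)$, then $\iota(T)=q_\Y\iota(T)q_\Y$.
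\end{enumerate}
\end{lem}

\begin{proof}
(1) The normal extension of $\theta$ to $\B(L^2M)^{**}$ sends both factors of $\pn$ to $1$, so it factors through $\cB$. The set $\{T\mid\theta(T^*T)\zeta=0\}$ is a closed left ideal, so it contains each $d_\lambda^{1/2}$.

(2) Represent $\B(L^2M)^{**}$ faithfully and normally, and let $\zeta$ be in the range of $\pn$. The functional $\langle xe_N\zeta,e_N\zeta\rangle=\langle e_N\zeta,E_N(x)^*\zeta\rangle$ is normal in $x\in M$, and the same holds on $JMJ$. So $e_N\zeta$ is in the range of $\pn$.

(3) Let $D\in\Y$ with $\|T-D\|_{\infty,1}\leq\varepsilon$. The noncommutative Grothendieck inequality for separately normal forms \cite{Haa85} gives normal states $\omega_1,\dots,\omega_4$ on $M$ with
\[
|\langle(T-D)\hat x,\hat y\rangle|\leq\varepsilon\big(\omega_1(x^*x)+\omega_2(xx^*)\big)^{1/2}\big(\omega_3(y^*y)+\omega_4(yy^*)\big)^{1/2}.
\]
Let $h$ be the density of $\sum_k\omega_k$, and put $f=1_{[0,\varepsilon^{-1/2}]}(h)$ and $g=ff^\circ$. Then $\tau(1-f)\leq4\varepsilon^{1/2}$ and $\|g(T-D)g\|\leq2\varepsilon^{1/2}$. Hence $\|gq_\Y^\perp\iota(T)g\|\leq2\varepsilon^{1/2}$. As $\varepsilon\to0$, $g\to1$ strongly in $\cB$, so $q_\Y^\perp\iota(T)=0$. The same applies to $T^*$.
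\end{proof}

In view of (2) we also write $e_N$ for the projection $\iota(e_N)$. In our notation, the bidual criterion for proper proximality reads as follows.

\begin{lem}[{\cite[Lemma 8.5]{DKEP23}}]\label{lem:DKEP}
$M$ is properly proximal relative to $\Y$ if and only if
\[
\widetilde\bS_\Y(M)=\{S\in\cB\mid[S,y^\circ]\in q_\Y\cB q_\Y\text{ for all }y\in M\}
\]
has no $M$-central state that is normal on $M$.
\end{lem}

In particular, proper proximality of $M$ does not depend on the trace.

\subsection{Induced boundary pieces and means}

Let $V:L^2A\to L^2M$ be the inclusion. The \emph{induced boundary piece} $\Y^A$ is the boundary piece of $A$ generated by $V^*\Y V$. For $\Y=\K(L^2M)$ it is $\K(L^2A)$. The next definition describes the states that we will convolve.

\begin{defn}
Put $\cB^A=\cB\cap(JAJ)'$, which contains $M$. An \emph{$A$-mean} is an $A$-central state $\varphi$ on $\cB^A$ with $\varphi_{|M}=\tau_p$ and $\varphi(p^\circ)=1$. It \emph{avoids} $\Y$ if $\varphi(q_\Y)=0$.
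\end{defn}

We will twice use the following normalization. Suppose $\mu$ is an $A$-central state with $\mu(p)=1$ and $\mu_{|A}$ normal. Then $\mu_{|A}=\tau(h\,\cdot)$ with $h\in L^1(\cZ(A))_+$. Take a nonzero spectral projection $z$ of $h$ on which $h$ is bounded above and away from zero, and put $k=(\tau(z)h)^{-1/2}z$. Then $\mu(k\cdot k)$ is an $A$-central state that agrees with $\tau_z$ on $A$.

\begin{lem}\label{lem:means}
\leavevmode
\begin{enumerate}
\item If some $A$-mean avoids $\Y$, then $A$ is not properly proximal relative to $\Y$ inside $M$.
\item Suppose that $A$ has no amenable summand and is not properly proximal relative to $\Y^A$. Then for some nonzero projection $z\in\cZ(A)$ there is an $Az$-mean avoiding $\Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:bidual}(3), the $M$-bimodular map $T\mapsto q_\Y^\perp\iota(T)q_\Y^\perp$ sends $\bS_\Y(M)$ into $\cB\cap(JMJ)'$. Compose it with the mean.

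(2) Write $\iota_A:\B(L^2A)\to\cB_A$ for the canonical map, $J_A$ for the conjugation of $L^2A$, and $q=q_{\Y^A}$. Lemma \ref{lem:DKEP} gives an $A$-central state $\mu$ on $\widetilde\bS_{\Y^A}(A)$ that is normal on $A$. The positive functional $T\mapsto\mu(q\iota_A(T)q)$ on $\B(L^2A)$ is $A$-central and normal on $A$. As $A$ has no amenable summand, it vanishes. So $\mu(q)=0$. After normalization we may assume $\mu_{|A}=\tau_z$.

Let $\cC=zq^\perp\cB_Azq^\perp$, and define a u.c.p.\ map $\theta:\B(L^2M)\to\cC$ by
\[
\theta(T)=zq^\perp\iota_A(V^*TV)zq^\perp .
\]
We have $V^*xV=E_A(pxp)$ and $V^*JxJV=J_AE_A(pxp)J_A$, where $E_A$ is the expectation of $pMp$ onto $A$. So $\theta$ is normal on $M$ and $JMJ$. It vanishes on $\Y$. Since $J_AzJ_A=z$, it restricts to unital $*$-homomorphisms on $Az$ and $JAzJ$. The extension $\tilde\theta$ is therefore bimodular over these two algebras. It maps $\cB^{Az}$ into $\cC\cap(J_AAJ_A)'\subset\widetilde\bS_{\Y^A}(A)$, and $\tilde\theta(q_\Y)=0$. Hence $\mu\circ\tilde\theta$ is an $Az$-mean avoiding $\Y$.
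\end{proof}

\subsection{Relative biexactness and relative proper proximality}

Following \cite{DP23}, $M$ is \emph{biexact relative to} $\cN$ if the inclusion $M\subset\bS_{\X_\cN}(M)$ is a pointwise limit, in the $M$-topology, of c.c.p.\ maps that factor through matrix algebras. The $M$-topology is given by the seminorms
\[
\inf\{\omega(a^*a)^{1/2}\|S\|\omega(b^*b)^{1/2}\mid T=a^*Sb,\ a,b\in M\},\qquad\omega\in M_*^+.
\]
A countable group $\Gamma$ is biexact relative to $\{\Lambda_i\}$ if and only if $L\Gamma$ is biexact relative to $\{L\Lambda_i\}$ \cite[Theorem 6.2]{DP23}. The next lemma is well known; compare \cite[Theorem 7.1]{DKEP23}.

\begin{lem}\label{lem:biexact}
If $M$ is biexact relative to $\cN$ and $A\subset pMp$ has no amenable summand, then $A$ is properly proximal relative to $\X_\cN$ inside $M$.
\end{lem}

\begin{proof}
Otherwise there is an $A$-central state $\varphi$ on $\bS_{\X_\cN}(M)$, normal on $M$, which we normalize so that $\varphi_{|A}=\tau_z$. The formula $\tau_z(a\Phi(T))=\varphi(aT)$, $a\in Az$, defines a u.c.p.\ map $\Phi:\bS_{\X_\cN}(M)\to Az$ which is the identity on $Az$. By Cauchy--Schwarz, each functional $\varphi(a\,\cdot)$ is continuous in the $M$-topology. Composing $\Phi$ with the approximating maps shows that $Az$ is semidiscrete, a contradiction.
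\end{proof}

\section{The upgrading theorem}

The general form of our upgrading theorem is as follows.

\begin{thm}\label{thm:general}
Let $\Y$ be a boundary piece, and let $\cN=\{M_i\}_{i\in I}$ be a union of finitely many $\Y$-mixing families. If $A\subset pMp$ is properly proximal relative to $\X_\cN$ inside $M$, and $A\not\prec_MM_i$ for all $i$, then $A$ is properly proximal relative to $\Y^A$.
\end{thm}

Every family is $\Y$-mixing for the boundary piece $\Y$ generated by its operators $D_{ij}(x,y)$, so the theorem applies to arbitrary subalgebras. It will follow from a statement about means.

\begin{prop}\label{prop:key}
Let $\cN=\{M_i\}_{i\in I}$ be a $\Y$-mixing family, and suppose $A\not\prec_MM_i$ for all $i$. If some $A$-mean avoids $\Y$, then some $A$-mean avoids the boundary piece $\X_\cN\vee\Y$ generated by $\X_\cN$ and $\Y$.
\end{prop}

\subsection{Convolution of means}

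Represent $\cB$ faithfully and normally on a Hilbert space $\cH$, which is then an $M$-$M$ bimodule. The commutant $\cB'$ consists of bimodule maps, so we may define
\[
\cC=\{w\otimes1,\ 1\otimes w\mid w\in\cB'\}'\subset\B(\cH\otimes_M\cH),\qquad\cC^A=\cC\cap(1\otimes JAJ)'.
\]
Below, $\xi$ and $\eta$ denote bounded vectors of $\cH$.

\begin{lem}\label{lem:Theta}
There is a u.c.p.\ map $\Theta:\B(L^2M)\to\cC$ such that
\begin{equation}\label{eq:Theta}
W_\eta^*\Theta(T)W_\xi=\iota\big(L_\eta^*\iota(T)L_\xi\big).
\end{equation}
It satisfies $\Theta(x)=x\otimes1$ and $\Theta(x^\circ)=1\otimes x^\circ$ for $x\in M$.
\end{lem}

\begin{proof}
For $T\geq0$ and bounded vectors $\xi_1,\dots,\xi_n$, we have
\[
0\leq[L_{\xi_k}^*\iota(T)L_{\xi_l}]_{k,l}\leq\|T\|\,[L_{\xi_k}^*L_{\xi_l}]_{k,l}
\]
in $\M_n(\B(L^2M))$. Applying $\iota$ shows that \eqref{eq:Theta} defines a positive operator of norm at most $\|T\|$ on $\cH\otimes_M\cH$. The same argument with matrices of operators $T$ gives complete positivity. The values on $M$ and $JMJ$ follow from $xL_\xi=L_{x\xi}$ and $x^\circ L_\xi=L_\xi x^\circ$.

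Let $w\in\cB'$. The right side of \eqref{eq:Theta} commutes with $w$, so $\Theta(T)$ commutes with $1\otimes w$. Also $L_\eta^*\iota(T)L_{w\xi}=L_{w^*\eta}^*\iota(T)L_\xi$, so $\Theta(T)$ commutes with $w\otimes1$.
\end{proof}

By Lemma \ref{lem:bidual}(1), $\Theta$ has a normal extension $\tilde\Theta:\cB\to\cC$. This extension is bimodular over $M$ and $JMJ$, so it maps $\cB^A$ into $\cC^A$. For $S\in\cC^A$, the operator $W_\eta^*SW_\xi$ commutes with $\cB'$ and $JAJ$, and thus lies in $\cB^A$. We can therefore average over the second variable.

\begin{lem}\label{lem:Psi}
Let $\psi$ be an $A$-mean. The formula
\[
\langle\Psi_\psi(S)\xi,\eta\rangle=\tau(p)\,\psi(W_\eta^*SW_\xi)
\]
defines a positive $M$-bimodular map $\Psi_\psi:\cC^A\to\cB^A$. Moreover:
\begin{enumerate}
\item $\Psi_\psi(S\otimes1)=Sp^\circ$ for $S\in\cB\cap(JMJ)'$;
\item $\Psi_\psi(1\otimes s)=0$ for every projection $s\in\cB^A\cap M'$ with $\psi(s)=0$.
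\end{enumerate}
\end{lem}

\begin{proof}
We have $\tau(p)\psi(W_\eta^*W_\xi)=\tau(pL_\eta^*L_\xi)=\langle\xi p,\eta p\rangle$. So the formula defines a bounded operator, and $\Psi_\psi$ is positive with $\Psi_\psi(1)=p^\circ$.

The identity $W_{S\xi}=(S\otimes1)W_\xi$, for $S$ commuting with $JMJ$, gives (1) and bimodularity over $M$. Applied to $S\in\cB'$, it shows that $\Psi_\psi$ takes values in $\cB$. For $a\in A$, centrality of $\psi$ gives
\[
\psi(W_\eta^*SW_{\xi a})=\psi(W_\eta^*SW_\xi a)=\psi(aW_\eta^*SW_\xi)=\psi(W_{\eta a^*}^*SW_\xi).
\]
Hence $\Psi_\psi(S)$ commutes with $a^\circ$. Finally, (2) follows from $W_\xi^*(1\otimes s)W_\xi\leq\|L_\xi\|^2s$.
\end{proof}

For $A$-means $\varphi$ and $\psi$ we define their \emph{convolution} by
\[
\varphi*\psi=\varphi\circ\Psi_\psi\circ\tilde\Theta|_{\cB^A}.
\]
It is $A$-central by bimodularity. By (1) it is a state equal to $\tau_p$ on $M$, and by (2) it vanishes on $1-p^\circ$. So $\varphi*\psi$ is again an $A$-mean.

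\subsection{The boundary of a $\Y$-mixing family}

Fix a nonempty $\Y$-mixing family $\cN=\{M_i\}_{i\in I}$, and put $\X=\X_\cN$. The range of $q_\X$ is the closed span of the spaces $xy^\circ e_i\cH$.

Let $r\in\cB$ be the projection onto the smallest sub-bimodule of $\cH$ containing the ranges of all $\iota(D_{ij}(x,y))$. Then $r\leq q_\X$, and $r\leq q_\Y$ by Lemma \ref{lem:bidual}(3). The projection $r$ commutes with each $e_k$. Indeed, for $D=D_{ij}(x,y)$ we have $D=e_iD$, so for $u,v\in M$,
\[
e_kuv^\circ\iota(D)=\iota(D_{ki}(u,v))\iota(D)+\delta_{ki}E_i(u)E_i(v)^\circ\iota(D),
\]
and the right side has range in $r\cH$. Writing $\bar e_i=e_ir^\perp$, we obtain
\begin{equation}\label{eq:mix}
e_jxy^\circ\bar e_i=\delta_{ij}E_i(x)E_i(y)^\circ\bar e_i\qquad(x,y\in M).
\end{equation}

Let $P_i\in\cB\cap(JMJ)'$ be the projection onto the right $M$-module generated by $\bar e_i\cH$. It commutes with $M_i$. For $\zeta,\zeta'\in\bar e_i\cH$, \eqref{eq:mix} shows that $\langle x\zeta y,\zeta'y'\rangle$ is unchanged when $x$ is replaced by $E_i(x)$. As in \cite[Section 4]{DKE22} and \cite[Lemma 5.10]{TY25}, this gives
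\begin{equation}\label{eq:jones}
P_ixP_i=E_i(x)P_i\qquad(x\in M).
\end{equation}
For $u\in\cU(M)$ put $P_{i,u}=u^*P_iu+r$. This is a projection in $\cB\cap(JMJ)'$, and $u^*e_iu\leq P_{i,u}\leq q_\X$.

\begin{lem}\label{lem:null}
If $A\not\prec_MM_i$ and $\psi$ is an $A$-mean avoiding $\Y$, then $\psi(P_{i,u})=0$ for all $u\in\cU(M)$.
\end{lem}

\begin{proof}
Since $r\leq q_\Y$, it suffices to show that $\alpha=\psi(u^*P_iu)$ vanishes. Fix $k\geq1$ and $\varepsilon>0$. By Theorem \ref{thm:popa} we can inductively choose $w_1,\dots,w_k\in\cU(A)$ such that $b_{lm}=E_i(uw_l^*w_mu^*)$ satisfies $\|b_{lm}\|_2<\varepsilon$ for $l\neq m$.

The positive contractions $Q_l=w_lu^*P_iuw_l^*$ satisfy $\psi(Q_l)=\alpha$, by centrality and $\psi(p)=1$. By \eqref{eq:jones}, $Q_lQ_m=w_lu^*b_{lm}P_iuw_m^*$. As $\psi_{|M}=\tau_p$, Cauchy--Schwarz gives $|\psi(Q_lQ_m)|\leq\varepsilon\tau(p)^{-1/2}$ for $l\neq m$. Hence
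\[
k^2\alpha^2\leq\psi\Big(\big(\textstyle\sum_lQ_l\big)^2\Big)\leq k+k^2\varepsilon\tau(p)^{-1/2}.
\]
Let $\varepsilon\to0$ and then $k\to\infty$.
\end{proof}

The next lemma makes precise the statement that, for fixed $x$, the product $xy$ lies in $\X$ only if $y$ lies in a single coset.

\begin{lem}\label{lem:good}
There is a set of bounded vectors, total in $r^\perp\cH$, such that for each $\xi$ in this set there are $i\in I$ and $u\in\cU(M)$ with
\[
\tilde\Theta(q_\X)W_\xi P_{i,u}^\perp=0 .
\]
\end{lem}

\begin{proof}
Bounded vectors are dense in $\bar e_i\cH$. Indeed, this space is a right $M_i$-module, so it has a dense set of $M_i$-bounded vectors. These are $M$-bounded, because $\|\xi'y\|^2=\langle\xi'E_i(yy^*),\xi'\rangle$ for $\xi'\in\bar e_i\cH$.

Our set consists of the bounded vectors of $q_\X^\perp\cH$ and the vectors $v\xi'u$, where $u,v\in\cU(M)$ and $\xi'\in\bar e_i\cH$ is bounded. The vectors of the second kind are total in $(q_\X-r)\cH$, so the set is total in $r^\perp\cH$.

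We claim that for each such $\xi$ there are $i$ and $u$ such that, for all $j\in I$ and $x\in M$,
\begin{equation}\label{eq:dom}
L_\xi^*\,\iota(x^*e_jx)\,L_\xi\leq c\,u^*e_iu\quad\text{in }\B(L^2M),
\end{equation}
with $c$ depending on $\xi$ and $x$. For $\xi\in q_\X^\perp\cH$ the left side is zero. For $\xi=v\xi'u$, \eqref{eq:mix} gives
\[
\|e_jx\xi y\|=\delta_{ij}\|E_i(xv)\,\xi'\,E_i(uy)\|\leq\|x\|\,\|L_{\xi'}\|\,\|e_iu\hat y\|_2\qquad(y\in M),
\]
which is \eqref{eq:dom}.

Now let $T=e_jxy^\circ$. Apply $\iota$ to \eqref{eq:dom}, and use that $P_{i,u}$ commutes with $y^\circ$. We obtain
\[
W_\xi^*\Theta(T^*T)W_\xi\leq c\,(y^\circ)^*u^*e_iu\,y^\circ\leq c\|y\|^2P_{i,u}.
\]
So $\Theta(T^*T)$ annihilates $\xi\otimes\zeta$ for all $\zeta\in P_{i,u}^\perp\cH$. These operators $T$ generate the left ideal of $\X$, and Lemma \ref{lem:bidual}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
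We may assume $I\neq\emptyset$. Let $\varphi$ be an $A$-mean avoiding $\Y$.

\smallskip\noindent\textbf{Claim 1.} \emph{The mean $\psi=\varphi*\varphi$ avoids $\X$.}

For $\xi,i,u$ as in Lemma \ref{lem:good} we have $W_\xi^*\tilde\Theta(q_\X)W_\xi\leq\|L_\xi\|^2P_{i,u}$. By Lemma \ref{lem:null}, the positive contraction $\Psi_\varphi(\tilde\Theta(q_\X))$ annihilates $\xi$. These vectors are total in $r^\perp\cH$, so $\Psi_\varphi(\tilde\Theta(q_\X))\leq r\leq q_\Y$. Therefore $\psi(q_\X)\leq\varphi(q_\Y)=0$.

\smallskip\noindent\textbf{Claim 2.} \emph{The mean $\varphi*\psi$ avoids $\X\vee\Y$.}

This needs an argument, because a non-normal state can vanish on two projections without vanishing on their join. Since $P_{i,u}\leq q_\X$, Lemma \ref{lem:good} shows that $\Theta(\X)$ annihilates $r^\perp\cH\otimes_Mq_\X^\perp\cH$. If $\xi\in q_\Y^\perp\cH$ is bounded, then $\iota(\Y)L_\xi=0$. So by \eqref{eq:Theta}, $\Theta(\Y)$ annihilates $q_\Y^\perp\cH\otimes_M\cH$.

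As $q_\Y^\perp\leq r^\perp$, both $\Theta(\X)$ and $\Theta(\Y)$ annihilate the range of $q_\Y^\perp\otimes q_\X^\perp$. The left ideal of $\X\vee\Y$ is generated by $\X\cup\Y$, so Lemma \ref{lem:bidual}(1) gives
\[
\tilde\Theta(q_{\X\vee\Y})\leq1-q_\Y^\perp\otimes q_\X^\perp\leq q_\Y\otimes1+1\otimes q_\X.
\]
By Lemma \ref{lem:Psi} and Claim 1, $\Psi_\psi$ sends the right side to $q_\Y p^\circ$. Hence $(\varphi*\psi)(q_{\X\vee\Y})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The algebra $A$ has no amenable summand. If it is not properly proximal relative to $\Y^A$, then Lemma \ref{lem:means}(2) gives an $Az$-mean avoiding $\Y$, and $Az\not\prec_MM_i$ for all $i$.

Write $\cN=\cN_1\cup\dots\cup\cN_n$ with each $\cN_l$ being $\Y$-mixing. Put $\Y_0=\Y$ and $\Y_l=\X_{\cN_l}\vee\Y_{l-1}$. Then $\cN_l$ is $\Y_{l-1}$-mixing. So $n$ applications of Proposition \ref{prop:key} give an $Az$-mean avoiding $\Y_n\supset\X_\cN$. By Lemma \ref{lem:means}(1), $Az$ is not properly proximal relative to $\X_\cN$ inside $M$, a contradiction.
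\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:upgrade}]
Choose $z_i\in\cZ(A'\cap pMp)$ with $Az_i\prec^s_MM_i$ and $A(p-z_i)\not\prec_MM_i$, and put $p'=p-\bigvee_iz_i$. If $p'\neq0$, then $Ap'$ is properly proximal by Theorem \ref{thm:general} with $\Y=\K(L^2M)$.

Let $f_0$ be the smallest projection of $\cZ(A)$ above $p'$. Then $Af_0\cong Ap'$ is properly proximal, and $p-f_0\leq\bigvee_iz_i$. Well-order $I$ and put $f_i=(p-f_0)z_i(p-\bigvee_{j<i}z_j)$. These projections have the required properties. Finally $A$ has no amenable summand, so each nonzero $Af_i$ is diffuse, and Lemma \ref{lem:conj} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Put $\Omega=\bigsqcup_i\Gamma/\Lambda_i$. For a finite set $F\subset\Omega$, let $\Gamma_F$ and $\Sigma_F$ be its pointwise and setwise stabilizers, so that $[\Sigma_F:\Gamma_F]<\infty$. Let $\cN_k$ be the family of the algebras $L\Sigma_F$, where $F$ ranges over representatives of the $\Gamma$-orbits of $k$-element subsets of $\Omega$. Conjugating a subgroup, or passing to a finite index subgroup, does not change its boundary piece. So $\X_{\cN_k}=\X_k$. Each $\Sigma_F$ is covered by finitely many sets $s\Lambda_it$ for a single $i$, so $A\not\prec_ML\Sigma_F$.

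We claim that $\cN_k$ is $\X_{k+1}$-mixing. By \eqref{eq:L2} it suffices to consider $D=D_{FF'}(u_s,u_t)$ with $s,t\in\Gamma$. If $F=F'$ and $s\in\Sigma_F$, then $D=0$. Otherwise $sF'\neq F$, and
\[
D=1_B\,u_su_t^\circ,\qquad B=\Sigma_F\cap s\Sigma_{F'}t .
\]
The set $B$ lies in one right coset of $\Sigma_F\cap\Sigma_{sF'}$. This group permutes the finite set $F\cup sF'$, which has at least $k+1$ points. So $B$ is covered by finitely many right cosets of $\Gamma_{F''}$ for some $F''$ with $k+1$ points. Hence $D\in\X_{k+1}$, proving the claim.

Suppose $A$ is not properly proximal relative to $\X_k^A$. By Lemma \ref{lem:means}(2), some $Az$-mean avoids $\X_k$. Apply Proposition \ref{prop:key} to $\cN_{k-1},\dots,\cN_1$ in turn. We obtain an $Az$-mean avoiding $\X_1$, which contradicts Lemma \ref{lem:means}(1). If the height is at most $h$, then $\X_{h+1}=\K(L^2M)$, and the last assertion follows.
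\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biexact}]
Let $Af_{\rm am}$ be the largest amenable summand of $A$. By Lemma \ref{lem:biexact}, the complementary summand is properly proximal relative to $\X_{\{M_i\}}$ inside $M$. In case (a), apply Theorem \ref{thm:upgrade}. In case (b), construct the projections as in the proof of Theorem \ref{thm:upgrade}, using Theorem \ref{thm:groups} in place of Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor}]
Proper proximality implies its relative form, because $\bS(M)\subset\bS_\X(M)$. For the converse, by Theorem \ref{thm:upgrade} it suffices to show that a factor $M$ does not intertwine into a proper diffuse mixing subalgebra $N$. Otherwise Theorem \ref{thm:popa}(2) and Lemma \ref{lem:control} give a nonzero projection $z\in M$ with $z^\circ\leq e_N$. Then $Mz\subset N$, so $MzM\subset N$ and $N=M$.

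If $\Gamma$ is nonamenable and each $\Lambda_i$ has infinite index, then $L\Gamma$ has no amenable summand and $L\Gamma\not\prec L\Lambda_i$. So $L\Gamma$ is properly proximal by Theorem \ref{thm:biexact}. This is equivalent to proper proximality of $\Gamma$ \cite[Section 6]{DKEP23}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:absorb}]
Lemma \ref{lem:control} with $Q=A\cap M_j$ shows that $A\not\prec_MM_i$ for $i\neq j$. So $A\prec^s_MM_j$ by Theorem \ref{thm:biexact}.

Let $f$ be the supremum of the finite trace projections in $A'\cap\langle M,e_j\rangle$. By Lemma \ref{lem:control}, $f=ze_j$ for a projection $z\in M_j$. The range $zL^2M_j$ of $f$ is $A$-invariant, so $Az\subset zM_j$, and $z$ commutes with $A$. If $z\neq1$, then $A(1-z)\prec_MM_j$ gives a nonzero finite trace projection in $A'\cap\langle M,e_j\rangle$ orthogonal to $f$. This is impossible, so $A\subset M_j$.
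\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kurosh}]
By the first paragraph of the proof of Lemma \ref{lem:conj}, every member of either family has trivial relative commutant. Given $i$, Theorem \ref{thm:biexact} therefore yields indices $j,i'$ and unitaries $u,v$ with $uM_iu^*\subset N_j$ and $vN_jv^*\subset M_{i'}$.

Put $w=vu$. The projection $w^*e_{i'}w$ commutes with $M_i$, so Lemma \ref{lem:control} gives $i'=i$ and $w\in M_i$. Thus $M_i=wM_iw^*\subset vN_jv^*\subset M_i$, and $M_i$ is conjugate to $N_j$. By the same lemma, distinct members of either family are not conjugate. The result follows by symmetry.
\end{proof}

\section{Infinite families of mixing subalgebras}

The group in Theorem \ref{thm:counter} is built by iterating the following embedding. It provides finite configurations, tending to infinity, on which prescribed left translations act as bounded right translations.

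\begin{prop}\label{prop:embed}
Let $\Lambda$ be a countable infinite group and $s_1,\dots,s_d\in\Lambda$, with $d\geq2$. Then $\Lambda$ is an almost malnormal subgroup of infinite index in a countable i.c.c.\ group $\Lambda'$ with the following property. There are a finite set $R\subset\Lambda'$, nonempty finite sets $V_n$ with permutations $a_1,\dots,a_d$, and maps $V_n\ni v\mapsto x_v\in\Lambda'$ with pairwise disjoint images, such that
\[
s_jx_v\in x_{a_jv}R\qquad(1\leq j\leq d,\ v\in V_n,\ n\geq1).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a small cancellation group.}
Let $F$ be free on $a_1,\dots,a_d$, and define $\pi:F\to\Lambda$ by $\pi(a_j)=s_j$. Realize $F$ as a finite index subgroup of $SL_2(\Z)$, and let $V_n$ be its images modulo an increasing sequence of large primes. Their Cayley graphs $\Delta_n$ have girth $g_n\to\infty$, and diameter $O(g_n)$ by Selberg's theorem; see \cite{Lub94}.

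After passing to a subsequence, Osajda's theorem \cite[Theorem 2.7]{Osa20} gives a reduced $C'(1/10)$-labelling of $\bigsqcup_n\Delta_n$ by a finite alphabet. This means:
\begin{equation}\label{eq:pieces}
\begin{minipage}{0.8\textwidth}
two distinct non-backtracking paths, in $\Delta_n$ and $\Delta_m$, that carry the same label have length less than $\frac1{10}\min(g_n,g_m)$.
\end{minipage}
\end{equation}

Fix $v_n\in V_n$. Let $H_n<F$ be its stabilizer, and put $G_n=\pi(H_n)<\Lambda$. The Schreier graph $\widetilde\Delta_n$ of $F/(H_n\cap\ker\pi)$ is a normal covering of $\Delta_n$ with deck group $G_n$. We give it the lifted labelling. Let $C$ be the group generated by the alphabet, with the labels of all closed paths in $\bigsqcup_n\widetilde\Delta_n$ as relators.

For $f\in F$ and $v\in V_n$, let $c(f,v)\in C$ be the label of the path from $fv$ to $v$ determined by $f$. Then $c(ff',v)=c(f,f'v)c(f',v)$. So $\gamma_n(\pi(h))=c(h,v_n)$, $h\in H_n$, defines a homomorphism $\gamma_n:G_n\to C$.

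Two paths in $\widetilde\Delta_n$ with the same projection differ by a deck transformation. So by \eqref{eq:pieces}, $\bigsqcup_n\widetilde\Delta_n$ satisfies the graphical small cancellation condition $Gr'(1/10)$ of \cite{Gru15}. By a \emph{sheet} of index $n$ we mean a label preserving map from $\widetilde\Delta_n$ to the Cayley graph of $C$, up to deck transformations. Such sheets correspond to the cosets $g\gamma_n(G_n)$, and the image of a sheet is invariant under $g\gamma_n(G_n)g^{-1}$. We use three facts.
\begin{enumerate}
\item[(i)] Sheets are isometric embeddings \cite[Lemma 2.15]{GS18}. In particular $\gamma_n$ is injective.
\item[(ii)] A non-backtracking path common to two distinct sheets, of indices $n$ and $m$, has length less than $\frac1{10}\min(g_n,g_m)$. This follows from \eqref{eq:pieces}: if its two projections coincided, the two maps would agree after a deck transformation.
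\item[(iii)] Every nontrivial closed path in the Cayley graph without cyclic backtracking shares a subpath of length greater than $\frac7{10}|\rho|$ with a simple cycle $\rho$ of some sheet. This is Greendlinger's lemma \cite[Section V.4]{LS77}, applied to the diagrams given by \cite[Lemma 2.13]{Gru15}, whose interior arcs are pieces.
\end{enumerate}

\smallskip\noindent\textbf{Step 2: malnormality in $C$.}
We claim that if $Y\neq Y'$ are sheets, of indices $n$ and $m$, then only finitely many $g\in C$ preserve both. Suppose not. Put $\ell=\frac1{10}\max(g_n,g_m)$, and let $\eta$ be a shortest path from $Y$ to $Y'$, with endpoints $y$ and $y'$. Choose $g$ preserving both sheets such that geodesics $\alpha\subset Y$ from $y$ to $gy$ and $\beta\subset Y'$ from $y'$ to $gy'$ are longer than $3\ell$.

If $\eta$ is nontrivial, the closed path $\alpha\,(g\eta)\,\beta^{-1}\eta^{-1}$ has no cyclic backtracking, by minimality of $\eta$. If $\eta$ is trivial, we first delete the common initial and terminal segments of $\alpha$ and $\beta$. By (ii), both paths remain longer than $\ell$. In either case (iii) gives a subpath $\sigma$ of the closed path lying on a simple cycle $\rho$ of a sheet $Z$, with $|\sigma|>\frac7{10}|\rho|$.

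Suppose $Z\neq Y,Y'$. By (ii), each segment of $\sigma$ in $\alpha$ or $\beta$ is shorter than both $\ell$ and $\frac1{10}|\rho|$. So $\sigma$ contains neither $\alpha$ nor $\beta$, and consists of at most two such segments and one subpath of $\eta$ or $g\eta$. That subpath is longer than $\frac12|\rho|$, so it is not geodesic, a contradiction.

Suppose $Z=Y$; the case $Z=Y'$ is symmetric. Then $\sigma$ contains no edge of $\eta$ or $g\eta$, and by (ii) it does not contain $\beta$. So it consists of a subpath of $\alpha$ and at most two segments of $\beta$, each shorter than $\frac1{10}|\rho|$. The subpath of $\alpha$ is longer than $\frac12|\rho|$, again a contradiction. This proves the claim.

\smallskip\noindent\textbf{Step 3: the group $\Lambda'$.}
Consider the multiple HNN extension
\[
\Lambda''=\langle\Lambda*C,\ t_1,t_2,\dots\mid t_n^{-1}\lambda t_n=\gamma_n(\lambda)\text{ for }\lambda\in G_n,\ n\geq1\rangle .
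\]
It is the fundamental group of a graph of groups with two vertex groups $\Lambda$ and $C$, joined by edges with groups $1,G_1,G_2,\dots$. In the Bass--Serre tree, the geodesic between two distinct vertices of type $\Lambda$ contains two distinct edges at a vertex of type $C$. By Step 2 their stabilizers have finite intersection. So $\Lambda$ is almost malnormal in $\Lambda''$, and hence in the i.c.c.\ group $\Lambda'=\Lambda''*\Z$, in which it has infinite index.

For $v=fv_n\in V_n$ put
\[
x_v=\pi(f)\,t_n\,c(f,v_n)^{-1}.
\]
This does not depend on the choice of $f$, because $\pi(h)t_n=t_nc(h,v_n)$ for $h\in H_n$. The cocycle identity gives $s_jx_v=x_{a_jv}c(a_j,v)$. So we can take for $R$ the image in $C$ of the symmetrized alphabet. The exponent sums of the letters $t_n$ show that the sets $\{x_v\mid v\in V_n\}$ are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
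Put $\Lambda_1=\mathbb F_2$. Let $\Lambda_{k+1}=\Lambda_k'$ be given by Proposition \ref{prop:embed} for a finite set $S_k\subset\Lambda_k$. By a diagonal enumeration we arrange that the sets $S_k$ increase to $\Gamma=\bigcup_k\Lambda_k$. Then $\Gamma$ is i.c.c., and each $\Lambda_k$ is almost malnormal of infinite index in $\Gamma$. Put $M=L\Gamma$, and let $\X$ be the boundary piece associated with $\{L\Lambda_k\}$.

\smallskip\noindent\emph{$M$ is not properly proximal.}
Let $\bS(\Gamma)$ be the algebra of those $f\in\ell^\infty\Gamma$ with $f(\cdot\,t)-f\in c_0(\Gamma)$ for all $t\in\Gamma$. Take the data from the $k$-th step and a free ultrafilter $\omega$, and put
\[
m_k(f)=\lim_{n\to\omega}\frac1{|V_n|}\sum_{v\in V_n}f(x_v).
\]
The points $x_v$, $v\in V_n$, leave every finite set as $n\to\infty$. So for $f\in\bS(\Gamma)$ and $s_j\in S_k$ we have $\max_{v\in V_n}|f(s_jx_v)-f(x_{a_jv})|\to0$. Thus $m_k$ is invariant under left translation by $S_k$ on $\bS(\Gamma)$. A cluster point of $(m_k)$ is a left invariant state on $\bS(\Gamma)$. Hence $\Gamma$ is not properly proximal \cite[Theorem 4.3]{BIP21}, and neither is $M$ \cite[Section 6]{DKEP23}.

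\smallskip\noindent\emph{$M$ is not amenable relative to $L\Lambda_k$.}
Otherwise $\Gamma/\Lambda_k$ has an invariant mean. The index is infinite, so this mean gives no mass to the trivial coset. The torsion-free group $\Lambda_1$ acts freely on the other cosets, by almost malnormality. This contradicts nonamenability of $\Lambda_1$.

\smallskip\noindent\emph{$M$ is properly proximal relative to $\X$.}
The group $\Lambda_1$ acts freely on each set $(\Lambda_{k+1}\setminus\Lambda_k)/\Lambda_k$. So there is a left $\Lambda_1$-equivariant map $\kappa:\Gamma\to\Lambda_1$ which, for every $k$, is constant on each coset $x\Lambda_k\subset\Lambda_{k+1}\setminus\Lambda_k$.

Let $f\in\ell^\infty\Lambda_1$, and view $h=f\circ\kappa$ as a diagonal operator on $\ell^2\Gamma$. For $t\in\Lambda_k$, the function $h(\cdot\,t)-h$ is supported in $\Lambda_k$, so $[h,u_t^\circ]\in\X$. Since $\|[h,y^\circ]\|_{\infty,1}\leq2\|h\|\|y\|_2$ for $y\in M$, it follows that $h\in\bS_\X(M)$. An $M$-central state on $\bS_\X(M)$ would therefore give an invariant mean on $\Lambda_1=\mathbb F_2$, which is impossible.
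\end{proof}

\end{document}
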